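# Error-free communication at capacity with three or four additions per transmitted bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A MacKay–Neal code whose encoder consists of a sparse matrix followed by an accumulator is shown to reach Shannon's bound under belief propagation. This holds at every code rate, for the Gaussian channel and for every other binary-input memoryless symmetric channel. Encoding takes three modulo-2 additions per transmitted bit for rates up to 1/2 or above 0.92, and four in between, however small the gap to capacity. One code serves all channels of a given capacity, and its block error probability falls faster than any power of its length. In particular, the connectivity need not grow as the rate approaches one.

&nbsp;

A message sent over a noisy channel can be recovered if enough redundancy is added to it. Shannon [1] determined how much is needed, but not what it costs to add and to exploit it. In the sparse-graph codes of Gallager [2] and of MacKay and Neal (MN) [3], this cost is governed by the number of connections per bit.

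Kanter and Saad [4] gave numerical evidence that MN codes of low connectivity, with a triangular and hence very cheap encoder, come within 0.1 dB of Shannon's bound on the Gaussian channel at rates 1/2 and 1/4. They suggested that the required connectivity might diverge as the rate tends to one.

The spin-glass description of parity-check codes [5] led to replica predictions that MN codes of fixed connectivity reach capacity under optimal decoding [6]. Bounded connectivity was proved sufficient for a related family under optimal decoding [7], and for repeat-accumulate codes under belief propagation (BP) on the erasure channel [8]. Spatial coupling [9] brings Gallager codes to capacity under BP on all symmetric channels [10], but their connectivity must diverge as the gap closes [11]. Coupled MN codes avoid this on the erasure channel [12].

The strongest BP result we know of is due to Kasai [13]. Coupled MN codes with three message bits and three transmitted bits in each check attain vanishing *bit* error on symmetric channels at the rates $3/\ell$, $\ell\ge4$. The proof is computer-assisted for $\ell\le32$, and no bounded-cost encoder is provided. A companion paper treats optimal decoding of the uncoupled codes [14]. Here we prove that two transmitted bits per check suffice, arranged so that encoding is immediate, and we obtain vanishing *block* error at all rates.

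In the Gaussian channel each bit is sent as $\pm1$ and receives independent noise of variance $\sigma^2$. The capacity is
$$I=1-\mathbb E\log_2\!\big(1+e^{-2(1+\sigma g)/\sigma^2}\big),$$
with $g$ standard normal, and Shannon's bound at rate $R$ is the value $\sigma_c$ at which $I=R$. The argument below uses only that the channel is binary-input, memoryless and symmetric (BMS), and that the decoder knows its law.

An MN code maps an $N$-bit message $\mathbf s$ to the $M$-bit word $\mathbf t$ that solves $B\mathbf t=A\mathbf s \pmod 2$. The matrix $A$ has row weight $K$ and column weight $C$, and the square matrix $B$ has weight $L$. Only $\mathbf t$ is sent. BP passes log-likelihood ratios between the rows and the bits of $\mathbf s$ and $\mathbf t$.

Our construction is a spatially coupled, non-systematic repeat-accumulate code (see [15] for these code families). Fix a rational design rate $r$ and write $K/r=d+\theta$, with $d$ an integer and $0\le\theta<1$.

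1) The matrix $B$ is bidiagonal, so $L=2$ and
$$t_\mu=t_{\mu-1}+(A\mathbf s)_\mu,\qquad t_0=0 .\tag{1}$$

2) The rows form blocks $j=1,\dots,\Lambda+w-1$, each of $m$ consecutive rows with $K$ sockets per row. The columns form blocks $i=2-w,\dots,\Lambda+w-1$ of $rm$ columns. A fraction $\theta$ of each column block has $d+1$ sockets and the rest have $d$. Only blocks $1,\dots,\Lambda$ carry message bits; the others are fixed to zero.

3) The $Km$ sockets of every block are split at random into equal groups numbered $0,\dots,w-1$. Group $n$ of column block $i$ is matched at random to group $n$ of row block $i+n$, whenever both exist. The edges, counted modulo 2, define $A$. A vanishing fraction of the message bits, specified later, is also fixed to zero.

The decoder starts from null messages. In each round it updates the messages along the chain (1), then those from rows to message bits, then those from message bits to rows. In the first $T$ rounds, with $T$ independent of $M$, the chain messages advance by one row.

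There follow $\lceil\log_2W\rceil+1$ further rounds, where $W=\lceil\ln^3M\rceil$. In these the chain is cut into segments of $W$ rows. The forward messages of a segment are computed by running from a null message through the preceding segment and then through the segment itself, and the backward messages likewise. Every round costs $O(M)$ updates.

**Theorem.** *Let $0<R<1$ and $\varepsilon>0$. Put $K=3$ if $R\le1/2$ or $R>0.92$, and $K=4$ otherwise. For all large multiples $M$ of a fixed integer there is a code (1) of rate at least $R-\varepsilon$ such that:*

*(i) $A$ has at most $K$ ones per row and $\lfloor K/R\rfloor+1$ per column, so encoding takes at most $KM$ additions;*

*(ii) on every BMS channel of capacity at least $R$, the decoder above uses $O(M\log\log M)$ message updates and has block error probability at most $\exp(-\ln^2M)$.*

The constant in the decoding cost depends on $R$ and $\varepsilon$. Table 1 lists some of the resulting architectures.

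| $R$ | code | $K$ | $C$ | $L$ | critical noise |
|---|---|---|---|---|---|
| 1/2 | Ref. [4] | 5/2 | 5 | 3/2 | 0.973, extrapolated |
| 1/2 | Ref. [13] | 3 | 6 | 3 | $\sigma_c=0.979$, bit error |
| 1/2 | this work | 3 | 6 | 2 | $\sigma_c$, block error |
| 1/4 | Ref. [4] | 9/4 | 9 | 3/2 | 1.537, extrapolated |
| 1/4 | Ref. [13] | 3 | 12 | 3 | $\sigma_c=1.550$, bit error |
| 1/4 | this work | 3 | 12 | 2 | $\sigma_c$, block error |
| $\to1$ | this work | 3 | $\to3$ | 2 | $\sigma_c$, block error |

*Table 1. Mean connectivities, in the limit of zero gap for the coupled codes. The numerical noise levels are quoted from [4].*

The proof has three steps: an inequality for the fixed points of the uncoupled decoder, an opposite inequality forced by coupling, and the passage to finite $M$.

We use the standard calculus of message densities [16,17]. A symmetric density $u$ is described by the law of $\omega=|\tanh(\mathrm{LLR}/2)|$, and is *perfect* if $\omega=1$. Its moments $u_k=\mathbb E\,\omega^{2k}$ decrease with $k$ and satisfy $u_k\ge u_1^k$. Its Bhattacharyya parameter $Z(u)=\mathbb E\sqrt{1-\omega^2}$ bounds the error probability. The operations at a bit and at a row are written $\circledast$ and $\boxtimes$.

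Put $\gamma_k=1/(2k(2k-1)\ln2)$, so that $\sum_{k\ge1}\gamma_k=1$ and $\gamma_1=0.7213\ldots$ Write $\langle f\rangle=\sum_k\gamma_kf_k$, where densities inside the brackets stand for their $k$th moments. Let $\phi(v)=\sum_k\gamma_kv^k$, the capacity of the binary symmetric channel (BSC) with $\omega^2=v$. The capacity $I$ and entropy $H$ of a density obey
$$I(u)=1-H(u)=\langle u\rangle,\qquad (u\boxtimes v)_k=u_kv_k,\qquad H(u\circledast v)=\langle(1-u)(1-v)\rangle,\tag{2}$$
$$Z(u\circledast v)=Z(u)Z(v),\qquad 1-Z(u\boxtimes v)\ge(1-Z(u))(1-Z(v)),\qquad Z(u)^2\le1-u_1,\tag{3}$$
$$\phi(u_1)\le I(u)\le\phi\big(1-Z(u)^2\big),\qquad 1-(u\circledast v)_1\ge(1-u_1)(1-v_1).\tag{4}$$
The upper bound on $I$ says that the BSC maximises $Z$ at given capacity [18]. The last inequality follows by averaging the value $(1-\omega^2)(1-\omega'^2)/(1-\omega^2\omega'^2)$ that its left side takes for two BSCs.

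Degradation lowers every moment, raises $Z$, and is preserved by both operations. Sequences ordered by degradation converge, and the operations and functionals above are continuous along them [17].

Let $c$ be the channel density and $I=I(c)$. Denote by $x$ and $y$ the densities entering a row from message bits and transmitted bits, and by $a$ and $z$ those returned to them. With $\lambda=\theta(d+1)/(d+\theta)$, a fixed point of the uncoupled decoder satisfies
$$a=x^{\boxtimes(K-1)}\boxtimes y^{\boxtimes2},\quad z=x^{\boxtimes K}\boxtimes y,\quad y=c\circledast z,\quad x=(1-\lambda)a^{\circledast(d-1)}+\lambda a^{\circledast d}.\tag{5}$$
Define
$$h_j=H(a^{\circledast j}),\qquad h=(1-\theta)h_d+\theta h_{d+1},\qquad P=\langle y-z-Ka(1-x)\rangle .$$
Thus $h$ is the residual entropy of a message bit. The combination $P-rh$ plays the role of the potential in [13,17].

**Lemma 1.** *Suppose that $K\ge3$ and $d\ge6$, or $K=4$ and $2/3<r\le0.92$, or $K=3$ and $0.92<r<1$. If $I>r$, every solution of (5) satisfies $P\ge Ih$.*

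*Proof.* Put $\tau=\sqrt{a_1}$ and $b=1-\tau^2$. Then $z_1=x_1^{(K+1)/2}\tau\le x_1^2\tau$. By (2) and $y=c\circledast z$,
$$\langle y-z\rangle=\langle c(1-z)\rangle\ge I(1-x_1^2\tau).\tag{6}$$

Let $X_{j,k}$ be the $k$th moment of $a^{\circledast j}$, with $X_{0,k}=0$, and let $\delta_{j,k}=X_{j,k}-X_{j-1,k}\ge0$. Equation (2) gives $h_j-h_{j+1}=\sum_k\gamma_ka_k(1-X_{j,k})$. Summing over $j$, and using $(d+\theta)(1-\lambda)=d(1-\theta)$, we find
$$1-h-(d+\theta)\langle a(1-x)\rangle=\langle S\rangle,\qquad S_k=a_k\Big[\sum_{j=1}^{d-1}j\,\delta_{j,k}+\theta d\,\delta_{d,k}\Big].$$
Since $I(d+\theta)>K$, the equality in (6) now yields
$$P-Ih\ge\langle IS-cz\rangle.\tag{7}$$
We have $x_k=X_{d-1,k}+\lambda\delta_{d,k}$ and $(d-1)\lambda\le\theta d$. Hence
$$S_k\ge a_k\sum_{j=0}^{n-1}(x_k-X_{j,k})\qquad\text{for }n\le d-1.\tag{8}$$
When $k=1$ we write simply $X_j$ and $\delta_j$. By (4), $X_j\le1-b^j$. There are three cases.

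a) *$d\ge6$ and $\tau\le5/9$.* As $\langle cz\rangle\le Ix_1^2\tau$, it suffices by (7) to show $\gamma_1S_1\ge x_1^2\tau$. This follows from
$$\gamma_1\tau\Big[\sum_{j=1}^{d-1}j\delta_j+\theta d\,\delta_d\Big]\ \ge\ X_3^2+\sum_{j=4}^{d-1}(X_j+X_{j-1})\delta_j+(x_1+X_{d-1})\lambda\delta_d,\tag{9}$$
whose right side equals $x_1^2$. We compare the two sides piece by piece.

The function $jv-(1-(1-v)^j)(1+(j-1)v/2)$ is convex on $[0,1]$ and has a double zero at $0$. Therefore, for $j\ge2$,
$$\frac{X_j}{\tau}\le\frac{j\tau}{1+(j-1)\tau^2/2}\le\frac{j}{\sqrt{2(j-1)}} .$$
For $j=3,4$ the middle expression increases up to $\tau=5/9$, and gives $X_4+X_3\le2.80\,\tau<4\gamma_1\tau$.

The last expression bounds $(X_j+X_{j-1})/(j\tau)$ by a decreasing function of $j$. This function is below $0.681<\gamma_1$ at $j=5$ and below $0.611<6\gamma_1/7$ at $j=6$. Since $\lambda\le7\theta/6$ and $x_1\le X_d$, all terms of (9) with $j\ge4$ are settled, including the last.

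It remains to show $\gamma_1\tau(3X_3-X_2-\tau^2)\ge X_3^2$. Replace $X_2$ by its upper bound $\min(X_3,1-b^2)$. The difference of the two sides is then concave in $X_3$ on each of $[1-b,1-b^2]$ and $[1-b^2,1-b^3]$. At the three end points the claim is that $\gamma_1/\tau$ is at least
$$1,\qquad 1+\frac{b^2}{1+2b},\qquad 1+\frac{b^3(2+b)}{1+2b+3b^2},$$
respectively. Each of these is at most $1+b^2/2$, because $b\ge1/2$. Finally, $\tau(1+b^2/2)$ increases with $\tau$ and is below $0.689<\gamma_1$ at $\tau=5/9$.

b) *$d\ge6$ and $\tau>5/9$.* The arithmetic–geometric mean inequality gives
$$y_k-z_k=y_k(1-x_k^K)\ge K\sqrt{a_k}\,(1-x_k).$$
Hence $Ka_k(1-x_k)\le\tau(y_k-z_k)$, and (6) gives $P\ge I(1-\tau)(1-x_1^2\tau)$. With $p=(1-\tau)/2<2/9$, we must therefore prove
$$h\le4p^2+\tau(1-\tau)(1-x_1^2).\tag{10}$$

Since $a_k\ge\tau^{2k}$, Eq. (2) shows that replacing a factor $a$ by a BSC of flip rate $p$ cannot lower the entropy of a $\circledast$-product. So $h\le h_6\le\psi(p)$, the entropy of a bit observed through six such channels. Put $\rho=p/(1-p)$ and $f(v)=(1+v)\log_2(1+v)-v\log_2v$. Then
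$$\frac{\psi(p)}{p^2}=\frac{20\rho+15f(\rho^2)+6f(\rho^4)/\rho+f(\rho^6)/\rho^2}{(1+\rho)^4}.$$

For $v\le(2/7)^2$ we have $vf'/f\ge l/(l+1)\ge2/3$, where $l=\ln(1+1/v)$. Thus the numerator divided by $\rho$ increases for $\rho\le2/7$, and so does $\rho/(1+\rho)^4$. Consequently $\psi/p^2$ increases for $p\le2/9$. It is below $3.96$ at $p=1/6$ and below $4.86$ at $p=2/9$.

If $h\le4p^2$, then (10) holds. Otherwise $p>1/6$, so that $1/9<h\le5p^2<1/4$ and $\tau(1-\tau)\ge2/9$. Moreover $h\le H(x)\le1-\phi(x_1)$.

The function $1-\phi(1-v)$ is increasing and concave, vanishes at $0$, and is below $0.1$ at $v=0.05$. It is therefore at most $2v$ wherever it exceeds $0.1$. This gives $1-x_1\ge h/2$, and so $1-x_1^2\ge15h/16$. The right side of (10) is then at least $(\frac45+\frac29\cdot\frac{15}{16})h>h$.

c) *The two high-rate ranges.* If $a$ is perfect, then $h=0$ and $P\ge0$. Assume that $\beta=Z(a)>0$. We first bound $\beta$ from below, and then show that every term of (7) is non-negative. The constants are in Table 2, each rounded in the safe direction.

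| $K$ | $r$ | $d$ | $p_0$ | $\kappa_0$ | $q$ | $\beta_0$ | $\zeta_0$ | $G(\zeta_0)$ | $(1-\beta_0)^{-1/2}$ | $Q$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 4 | (2/3, 0.72] | 5 | 1/16 | 0.939 | 1.156 | 0.6 | 1/10 | 1.550 | 1.581 | 1.162 |
| 4 | (0.72, 0.8] | 5 | 1/20 | 0.773 | 1.136 | 0.56 | 1/10 | 1.483 | 1.507 | 1.138 |
| 4 | (0.8, 0.92] | 4 | 1/32 | 0.534 | 1.100 | 0.5 | 1/10 | 1.387 | 1.414 | 1.108 |
| 3 | (0.92, 1) | 3 | 1/100 | 0.249 | 1.045 | 1/3 | 1/9 | 1.209 | 1.224 | 1.047 |

*Table 2. Constants for case c).*

In each row $v_0=(1-2p_0)^2$ satisfies $\phi(v_0)<r<I$. By (4), $Z(c)\le\sqrt{1-v_0}$, which gives $\kappa:=Z(c)/(1-Z(c))\le\kappa_0$. Since $\phi(v)/v$ increases, (4) also gives $c_1/I\le v_0/\phi(v_0)\le q$.

Let $\zeta(\beta)=Z(x)=(1-\lambda)\beta^{d-1}+\lambda\beta^d$ and $\xi=1-\zeta$. From (3) and (5),
$$\frac1{1-Z(y)}\le1+\kappa(1-\xi^K),\qquad 1-\beta\ge\xi^{K-1}(1-Z(y))^2 .$$
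Therefore
$$(1-\beta)^{-1/2}\le G(\zeta):=\xi^{-(K-1)/2}\big[1+\kappa_0(1-\xi^K)\big].\tag{11}$$

The relation $r=K[(1-\lambda)/d+\lambda/(d+1)]$ gives $\lambda\ge0.6$ in the first row and $\lambda\ge0.4$ in the third. Hence $\zeta(\beta_0)\le\zeta_0$ in every row. Also,
$$\frac{G(\zeta)-1}{\zeta}=\frac{\xi^{-(K-1)/2}-1}{1-\xi}+\kappa_0\sum_{n=0}^{K-1}\xi^{\,n-(K-1)/2}$$
increases with $\zeta$. The table then shows that (11) fails at $\beta_0$.

It fails on all of $(0,\beta_0]$. Indeed, $(G(\zeta(\beta))-1)/\beta^{d-1}$ increases with $\beta$. On the other hand $((1-\beta)^{-1/2}-1)/\beta^{d-1}$ decreases, since the derivative of $\ln((1-\beta)^{-1/2}-1)$ with respect to $\ln\beta$ is $(1+\sqrt{1-\beta})/(2(1-\beta))\le d-1$. Thus $\beta>\beta_0$, and (3) gives $a_k\le\tau^2\le1-\beta_0^2$.

Now fix $k$. Equation (8) with $n=2$ reads
$$S_k\ge z_ky_k\big(2-x_k^{K-2}y_k^2\big).\tag{12}$$
If $x_k^{K-2}y_k^2\le1/2$, then $IS_k\ge c_kz_k$, because $I>2/3$ and $y_k\ge c_k$. Assume the contrary, and put $v=x_ky_k$.

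For $K=3$ we have $v^2=a_k\le8/9$ and $\max(v,1/(2v))\le y_k\le1$. The concave function $y(2-vy)$ is at least $1.047$ at both ends of this interval. So $S_k\ge1.047z_k$, while $c_k\le c_1\le1.045I$.

For $K=4$ we have $v^2>1/2$ and $v^3\le a_k\le3/4$, so (12) gives $S_k\ge z_kv(2-v^2)\ge1.06z_k$. This suffices for $k\ge2$, because $c_k\le c_2\le I/0.96$. To verify the last bound, note that
$$\sum_{n\le10}\gamma_n>0.96,\qquad \sum_{n\le10}n\gamma_n<1.54,\qquad u^{n-2}\ge1-(n-2)(1-u).$$
Together these give $\phi(u)\ge0.96u^2$ on $(0,1]$, and we average over $u=\omega^2$.

For $K=4$ and $k=1$ we have $\tau^2\ge v^3$, so $\tau>0.59$. By (8) with $n=3$, it suffices to prove
$$\tau\big(3x_1-\tau^2-\min(x_1,1-b^2)\big)\ge Qx_1^2\qquad\text{for }1-b\le x_1\le1,$$
since then $S_1\ge Qz_1$ and $Q>q$. By concavity we need only check $x_1=1-b$, $1-b^2$ and $1$. There the ratio of the left side to $x_1^2$ is
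$$\frac1\tau,\qquad\frac{1+2b}{\tau(1+b)^2},\qquad 3\tau-3\tau^3+\tau^5 .$$
The first exceeds the second. The second decreases with $\tau$, and $Q$ is its value at $b=\beta_0^2$, rounded down. The third is concave in the range considered. It exceeds $1.22$ at $\tau=0.59$, and exceeds $1.19$, $1.16$ and $1.13$ at $b=\beta_0^2$ in the three rows. ∎

We turn to the coupled system. For $m\to\infty$, each of the first $T$ rounds acts on the densities of the blocks as follows:
$$\bar x(j)=\frac1w\sum_{n=0}^{w-1}x(j-n),\qquad y(j)\leftarrow c\circledast\big(\bar x(j)^{\boxtimes K}\boxtimes y(j)\big),\qquad a(j)=\bar x(j)^{\boxtimes(K-1)}\boxtimes y(j)^{\boxtimes2},$$
$$\bar a(i)=\frac1w\sum_{n=0}^{w-1}a(i+n),\qquad x(i)\leftarrow(1-\lambda)\bar a(i)^{\circledast(d-1)}+\lambda\bar a(i)^{\circledast d}.\tag{13}$$
The last update applies for $1\le i\le\Lambda$. All other $x(i)$ are perfect.

**Lemma 2.** *Under the conditions of Lemma 1, if $I>r+K/w$, then every $x(i)$ in (13) tends to the perfect density, for every $\Lambda$.*

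*Proof.* Taking $\Lambda=\infty$ can only degrade the messages, so we treat that case, with $j$ ranging over all integers. By induction the densities improve with time and worsen with position. They converge to a stationary profile.

For $j\le0$ this profile has $y(j)=c\circledast y(j)$. Since $Z(c)<1$, both $y(j)$ and $a(j)$ are perfect there. As $j\to\infty$ the profile tends to a solution $(x,y,a,z)$ of (5), with values $P$ and $h$.

Let $P(j)$ be $P$ evaluated on $\bar x(j),y(j),a(j)$ and $z(j)=\bar x(j)^{\boxtimes K}\boxtimes y(j)$. In the next two displays only, unprimed symbols refer to position $j-1$ and primed ones to position $j$.

Both $y\circledast z'$ and $y'\circledast z$ equal $c\circledast z\circledast z'$. Equating their entropies by (2) gives
$$\langle y'-z'\rangle-\langle y-z\rangle=\langle yy'(\bar x^K-\bar x'^K)\rangle\le K\langle a(\bar x-\bar x')\rangle .$$
Consequently
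$$P(j)-P(j-1)\le K\langle(1-\bar x')(a-a')\rangle.\tag{14}$$

Let $h(i)$ be $h$ evaluated on $\bar a(i)$. Replace the factors $\bar a(i-1)$ by $\bar a(i)$ one at a time, apply (2), and bound the remaining factors by the better density $\bar a(i-1)$. Since $r(d+\theta)=K$, this gives
$$r\,[h(i)-h(i-1)]\ge K\big\langle(1-x(i-1))(\bar a(i-1)-\bar a(i))\big\rangle.\tag{15}$$
For $i\le1$ the inequality is trivial, as $x(i-1)$ is perfect.

Sum (14) and (15) over all positions. All terms on their right sides are non-negative, so the sums may be rearranged. Moving the average from $x$ to $a$ turns the sum in (14) into $K\sum_i\langle(1-x(i))(\bar a(i-1)-\bar a(i))\rangle$. Subtracting,
$$P-rh\le K\sum_i\big\langle(x(i-1)-x(i))(\bar a(i-1)-\bar a(i))\big\rangle .$$

The second factor equals $(a_k(i-1)-a_k(i+w-1))/w$, which is at most $(1-a_k)/w$. The first factor sums to $1-x_k$. Hence
$$P-rh\le\frac Kw\,H(x\circledast a)\le\frac Kw\,h,$$
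where the last step uses $\lambda\ge\theta$. Lemma 1 now gives $(I-r-K/w)h\le0$, so $h=0$. Thus $a$ and $x$ are perfect, and so is every $x(i)$. ∎

Finite size effects must now be controlled in order to prove the Theorem. Choose a rational $r\in(R-\varepsilon/2,R)$, close enough to $R$ that $d=\lfloor K/R\rfloor$ and Lemma 1 applies. Take $w>K/(R-r)$ and $\Lambda\ge2w/\varepsilon$. The rate $r\Lambda/(\Lambda+w-1)$ then exceeds $R-\varepsilon$.

Finitely many channels suffice for the analysis. Given a channel, round $\omega$ down to a multiple of $1/n$. Then round the resulting probabilities down to multiples of $1/n^2$, moving the excess to $\omega=0$. Both steps degrade the channel, and the loss of capacity tends to zero uniformly as $n\to\infty$. There is therefore a finite set $\mathcal C$ of channels, all of capacity above $r+K/w$, such that every channel of capacity at least $R$ can be degraded to one of them.

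For $c\in\mathcal C$ put $\Gamma=K(1+2\kappa)$, with $\kappa=Z(c)/(1-Z(c))$ as before. By Lemma 2, one value of $T$ gives $\max_iZ(x(i))\le1/(8\Gamma^2)$ for all these channels.

Consider first an idealised graph. In it, every edge leads to a fresh node through an independent uniform offset and socket, and the chain in each block has no ends. Equation (13) is exact for this graph during the first $T$ rounds.

In a later round, let $\zeta$ bound the mean $Z$ of the messages leaving the message bits of each block. By (3), one step along the chain maps a bound $\eta$ to $Z(c)(K\zeta+\eta)$. After at least $W$ steps, the chain messages have mean $Z$ at most $\kappa K\zeta+Z(c)^W$. The messages sent to the message bits thus have mean $Z$ at most
$$\alpha=\Gamma\zeta+2Z(c)^W .$$

Since $d\ge3$, the next value of $\zeta$ may be taken to be $\alpha^2$. For large $M$ we start with $\Gamma\alpha\le1/4$. Induction then shows that, $n$ rounds later,
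$$2\Gamma\alpha\le\max\big(2^{-2^n},\,8\Gamma Z(c)^W\big).$$
This is the doubly exponential decay familiar from [19]. At the end, each message bit has mean Bhattacharyya parameter $e^{-\Omega(W)}$.

In the actual graph, the decision on a message bit depends on a computation tree with at most $n_0=\exp(O((\log\log M)^2))=M^{o(1)}$ nodes. Call the bit *bad* if this tree repeats a node or contains the first or last row of a block.

Reveal the edges of the tree one at a time, each together with its group number. Given the past, any particular offset and partner socket has probability at most $(1+O(n_0/m))/(wKm)$. This has two consequences.

a) An edge reaches a message bit already seen, or lands within $O(W)$ rows of a block end or of a row already seen, with probability $O(n_0W/m)$. A bit is therefore bad with probability $O(n_0^2W/m)$, and the expected number of bad bits is $M^{o(1)}$.

b) Each particular tree that is not bad has at most $(1+O(n_0/m))^{n_0}\le2$ times its probability in the idealised graph. The sum of the Bhattacharyya parameters, over all bits that are not bad and all $c\in\mathcal C$, thus has expectation $Me^{-\Omega(W)}$.

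By Markov's inequality, some graph has both quantities within three times their expectations. Fix its bad bits to zero. This lowers the rate by only $M^{-1+o(1)}$.

For each remaining bit, BP computes the exact posterior on a tree. Revealing the bad bits, or upgrading the channel, cannot increase its Bhattacharyya parameter. The union bound now gives block error $Me^{-\Omega(\ln^3M)}\le\exp(-\ln^2M)$ on every channel of capacity at least $R$. By symmetry this holds for every message. The operation counts follow from (1) and from the decoding schedule, which completes the proof of the Theorem. ∎

It remains to set out what is shared with earlier work and what differs. The plan of showing that a potential is positive at all uncoupled fixed points, and then comparing a coupled profile with its shift, is that of [13,17]. Moment and Bhattacharyya bounds are also used in [13].

The new ingredients are Lemma 1, which holds for $L=2$ and for non-integer mean column weight, and the estimate (14). The latter allows the accumulator to remain local to each block, which keeps $B$ triangular. It also gives the explicit loss $K/w$.

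Compared with [13], the Theorem uses five connections per check instead of six for $R\le1/2$, and never more than six. It supplies the encoder, covers all rates, controls block error, and uses one code for all channels. Linear-size encoders with good performance under *optimal* decoding are known from other constructions [20]; here the encoder has three or four gates per bit and the decoder is BP. For $K=L=2$, Ref. [13] proves that its coupled ensemble falls short of capacity on the BSC at rates 2/5, 1/2 and 2/3, so $K=2$ should not be expected to work in general.

In summary, a bidiagonal $B$ and a matrix $A$ of row weight three or four are enough to reach Shannon's bound under belief propagation. Near $R=1$, column weights of at most four suffice, so the divergence contemplated in [4] does not occur. The result is asymptotic: we have no explicit bound on $T$ or on the length at which it sets in, and it does not apply to the particular uncoupled matrices of [4]. Whether $K=3$ also suffices for $1/2<R\le0.92$ is left open.

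&nbsp;

[1] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 (1948).

[2] R. G. Gallager, *Low-Density Parity-Check Codes* (MIT Press, 1963).

[3] D. J. C. MacKay, IEEE Trans. Inf. Theory **45**, 399 (1999).

[4] I. Kanter and D. Saad, *Finite size effects and error-free communication in Gaussian channels*, arXiv preprint (July 1999).

[5] N. Sourlas, Nature **339**, 693 (1989).

[6] T. Murayama, Y. Kabashima, D. Saad and R. Vicente, Phys. Rev. E **62**, 1577 (2000); T. Tanaka and D. Saad, J. Phys. A **36**, 11143 (2003).

[7] C.-H. Hsu and A. Anastasopoulos, IEEE Trans. Inf. Theory **56**, 992 (2010).

[8] H. D. Pfister, I. Sason and R. Urbanke, IEEE Trans. Inf. Theory **51**, 2352 (2005).

[9] A. Jiménez Felström and K. Zigangirov, IEEE Trans. Inf. Theory **45**, 2181 (1999).

[10] S. Kudekar, T. Richardson and R. Urbanke, IEEE Trans. Inf. Theory **59**, 7761 (2013).

[11] I. Sason and R. Urbanke, IEEE Trans. Inf. Theory **49**, 1611 (2003).

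[12] K. Kasai and K. Sakaniwa, IEICE Trans. Fundam. **E94-A**, 2161 (2011); N. Obata, Y.-Y. Jian, K. Kasai and H. D. Pfister, Proc. IEEE ISIT (2013).

[13] K. Kasai, *Spatially coupled MacKay–Neal codes achieve capacity on BMS channels at fixed degrees*, arXiv:2609.15526.

[14] K. Kasai, *MacKay–Neal codes achieve capacity under MAP decoding*, arXiv:2610.10277.

[15] D. Divsalar, H. Jin and R. J. McEliece, Proc. Allerton Conf. (1998); S. J. Johnson and G. Lechner, arXiv:1110.6787.

[16] T. Richardson and R. Urbanke, *Modern Coding Theory* (Cambridge University Press, 2008), Ch. 4.

[17] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, *Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels*, arXiv:1309.7543.

[18] A. Guillén i Fàbregas, I. Land and A. Martinez, IEEE Trans. Inf. Theory **59**, 2201 (2013).

[19] M. Lentmaier, D. Truhachev, K. Zigangirov and D. J. Costello, IEEE Trans. Inf. Theory **51**, 3834 (2005).

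[20] E. Druk and Y. Ishai, Proc. ITCS (2014).
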